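# A short proof of Wildeshaus's theorem on relative Chow motives and their intermediate extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wildeshaus proved that certain categories of relative Chow motives, glued from finite-dimensional motives on strata, are Wedderburn categories. He deduced that intermediate extensions exist on Baily–Borel compactifications. We give a one-page proof of a stronger theorem: the whole ambient triangulated category is Wedderburn, under fewer hypotheses. The proof applies one elementary lemma on exact triangles twice. We then give short proofs of the application to Shimura varieties and of its compatibility with realizations.

## 1. Statements

### Conventions

As in [W], schemes are separated and of finite type over a base, which is itself of finite type over an excellent scheme of dimension at most two. We also use their points and geometric points. A scheme is *nilregular* if its reduction is regular. A *stratification* is a finite partition into locally closed subschemes such that the closure of each stratum is a union of strata.

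The coefficients form a field $F$ of characteristic zero. A finite product of such fields, as allowed in [W], is treated factor by factor.

We write $DM(X)$ for the category of constructible Beilinson motives with coefficients in $F$, and use the six operations freely [CD]. Brackets $\langle\ \rangle$ denote the thick subcategory generated by a class of objects. *Tate motives* are the objects of $\langle \mathbf 1_X(n):n\in\mathbb Z\rangle$. *Chow motives* are the objects of weight zero for the motivic weight structure [H].

For $X$ nilregular, a *smooth Chow motive* is a direct factor of a finite sum of motives $p_*\mathbf 1(n)[2n]$, with $p$ smooth and proper. It is *finite-dimensional* if it has the form $P^+\oplus P^-$ with $\Lambda^mP^+=\operatorname{Sym}^mP^-=0$ for some $m$.

Call an $F$-algebra, possibly without unit, **Wedderburn** if it has a nilpotent two-sided ideal of finite codimension. Call an object Wedderburn if its endomorphism algebra is. An additive category is Wedderburn in the sense of [AK] and [W] exactly when all its objects are, and it is then semi-primary. Indeed, its radical at $M$ is the Jacobson radical of $\operatorname{End}M$, and an additive category with semisimple endomorphism algebras is semisimple [AK, §2].

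### The main theorem

Let $\pi:S\to Y$ be a morphism of stratified schemes that maps each stratum $S_\sigma$ into a stratum $Y_\varphi$. Write $\iota_\sigma$ and $\iota_\varphi$ for the inclusions of the strata, and put
$$\mathcal T(S)=\langle \iota_{\sigma*}\mathbf 1(n)\rangle_{\sigma,n},\qquad \mathcal D(Y)=\langle\pi_*\mathcal T(S)\rangle .$$
The hypotheses of [W, Main Theorem 5.4] fall into two groups.

**(H)** Each $Y_\varphi$ is nilregular. Each map $S_\sigma\to Y_\varphi$ factors as $S_\sigma\xrightarrow{q}B_\sigma\xrightarrow{p}Y_\varphi$, where $q_*\mathbf 1$ is Tate, $p$ is smooth and proper, and $p_*\mathbf 1$ is finite-dimensional.

**(H′)** The morphism $\pi$ is proper and each $S_\sigma$ is nilregular. The $!$-restriction of $\mathbf 1_{\overline{S_\sigma}}$ to every stratum of $\overline{S_\sigma}$ is Tate.

Under (H′), $\mathcal D(Y)$ is the category denoted $\pi_*DMT_{\mathfrak S}(S(\mathfrak S))_F^\natural$ in [W], since a glued category is generated by the direct images of its pieces. Wildeshaus's Main Theorem says that, under (H) and (H′), the Chow motives in $\mathcal D(Y)$ form a Wedderburn category. We prove more.

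**Theorem A.** *Under (H) alone, every object of $\mathcal D(Y)$ is Wedderburn.*

### Intermediate extensions

Let $j:U\to Y$ be an open immersion with closed complement $i:Z\to Y$. For a motive $M$ on $Y$, put
$$I(M)=\ker(\operatorname{End}M\to\operatorname{End}j^*M).$$

**Theorem B.** *Let $E$ be a Chow motive on $Y$ such that $i^*E$ or $i^!E$ is Wedderburn. Let $N$ be a direct factor of $j^*E$.*

*(a) There is a direct factor $j_{!*}N$ of $E$ which extends $N$ and satisfies: (1) it has no nonzero direct factor supported on $Z$; (2) every element of $I(j_{!*}N)$ is nilpotent.*

*(b) Each of (1) and (2) characterizes $j_{!*}N$ up to isomorphism among all Chow motives extending $N$.*

*(c) Every Chow motive extending $N$ is isomorphic to $j_{!*}N\oplus i_*C$, with $C$ a Chow motive on $Z$.*

*(d) Every idempotent endomorphism of $N$ extends to an idempotent endomorphism of $j_{!*}N$.*

Now let $U$ be a pure Shimura variety of neat level over its reflex field, and let $Y$ be its Baily–Borel compactification. As in [W], assume that the connected centre of the group is isogenous to the product of a split torus and a torus of compact type. Let $\pi:X^\circ\to U$ be a Kuga family and $N$ a direct factor of $\pi_*\mathbf 1$. The next result is [W, Theorems 0.1 and 0.2].

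**Theorem C.** *(i) There is a Chow motive $j_{!*}N$ on $Y$ with properties (a)–(d).*

*(ii) For the Betti or $\ell$-adic realization $R$ and every $n$, there is a canonical, functorial isomorphism ${}^p\!H^nR(j_{!*}N)\cong j_{!*}\,{}^p\!H^nR(N)$.*

### Previous work and what is new

Over a single stratum, the Wedderburn property of finite-dimensional Chow motives is due to Kimura [K], André–Kahn [AK] and O'Sullivan. Both [W] and this paper start from that result. The problem is to pass to several strata.

The proof in [W] does so through four steps:

- a normal form for morphisms in semi-primary categories, and the study of a gluing ideal (§1 there);
- minimal weight filtrations (Theorem 2.2);
- the construction of intermediate extensions, from which the gluing of semi-primary hearts is deduced (Theorem 2.9);
- the gluing of Tate motives and of their weight structures (§4).

I know of no other proof of the general theorem. A simpler construction of $j_{!*}N$ is given in [W3], but only when $i^*j_*N$ avoids weights $0$ and $1$. The papers [W2], [V] and [CDN] build on [W] to treat conservativity, certain Shimura varieties, and families with Tate fibres.

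Our proof of Theorem A, which is all of §2, uses none of these four steps. The new point is to work with all objects of the triangulated category. The terms of a localization triangle need not be pure, but the Wedderburn property passes through such a triangle directly. The intermediate extension then comes from lifting two idempotents. We also obtain a criterion that can be checked on geometric fibres (Proposition 4).

Several ingredients are borrowed, and are proved below where needed. The square-zero observation in Lemma 1 is folklore. The reordering in Lemma 2 is standard for weight structures and silting subcategories [Bo, AI]. Extending by a minimal summand is familiar from parity sheaves [JMW]. The fullness argument in §3 and the construction in §6 follow [W1, W]. Descent from geometric fibres is used in [CDN]. In §5, the use of weights and of Lieberman's theorem follows [W], and the map $\alpha$ is the intersection form of [dCM].

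We do not revisit the results of [W] on change of level, Hecke operators or integral models. We treat realizations only in the setting of Theorem C.

## 2. Proof of Theorem A

Finite products and quotients of Wedderburn algebras are Wedderburn. If $\Lambda\to\Lambda'$ has nilpotent kernel and $\Lambda'$ is Wedderburn, then so is $\Lambda$: take the preimage of a nilpotent ideal of finite codimension. In particular, the property passes to subalgebras, and hence to direct factors of objects.

**Lemma 1.** *Let $A\xrightarrow{u}M\xrightarrow{v}B\to A[1]$ be an exact triangle with $\operatorname{Hom}(A,B)=0$. If $A$ and $B$ are Wedderburn, so is $M$.*

*Proof.* Let $\Lambda$ be the algebra of triples $(a,f,b)$ of endomorphisms of $A,M,B$ such that $fu=ua$ and $vf=bv$. Every $f\in\operatorname{End}M$ satisfies $vfu=0$, so it extends to such a triple. Thus $\operatorname{End}M$ is a quotient of $\Lambda$.

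The kernel of $\Lambda\to\operatorname{End}A\times\operatorname{End}B$ has square zero, because
$$fu=0\ \text{ and }\ vf'=0\quad\Longrightarrow\quad ff'=0.\tag{1}$$
Indeed, $f'$ factors through $u$. Hence $\Lambda$ is Wedderburn, and so is its quotient. ∎

**Lemma 2.** *Let $\mathcal P$ be a class of Wedderburn objects of a triangulated category, closed under finite sums. Suppose that $\operatorname{Hom}(P,Q[n])=0$ for all $P,Q\in\mathcal P$ and $n>0$. Then every object of $\langle\mathcal P\rangle$ is Wedderburn.*

*Proof.* Write $\mathcal X*\mathcal Y$ for the class of objects $M$ in a triangle $A\to M\to B\to A[1]$ with $A\in\mathcal X$ and $B\in\mathcal Y$. This operation is associative by the octahedral axiom. Every object of $\langle\mathcal P\rangle$ is a direct factor of some
$$M\in\mathcal P[n_1]*\dots*\mathcal P[n_r].$$
If $m\ge n$, every triangle $P[m]\to M'\to Q[n]\to P[m+1]$ with $P,Q\in\mathcal P$ splits. So we may interchange adjacent factors that are out of order and merge equal ones, and assume $n_1<\dots<n_r$. There are then no nonzero maps from $\mathcal P[n_1]$ to $\mathcal P[n_2]*\dots*\mathcal P[n_r]$. Lemma 1 and induction on $r$ show that $M$ is Wedderburn. ∎

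For $X$ nilregular, let $\mathcal K(X)$ be the thick subcategory generated by the finite-dimensional smooth Chow motives. It is stable under Tate twists. We use two standard facts.

- Finite-dimensional smooth Chow motives are closed under finite sums, and are Wedderburn. This is [AK, §9.1 and Théorème 9.2.2], applied on each connected component of $X$. There, smooth Chow motives form a rigid pseudo-abelian tensor category with $\operatorname{End}\mathbf 1=F$.
- For smooth Chow motives $P,Q$ and $n>0$, we have $\operatorname{Hom}(P,Q[n])=0$. By duality and [CD, Corollary 14.2.14], this group is a direct factor of $K_{-n}\otimes F$ of a regular scheme.

By Lemma 2, **every object of $\mathcal K(X)$ is Wedderburn.**

**Lemma 3.** *A motive $M$ on a stratified scheme $Y$ is Wedderburn if every $\iota_\varphi^!M$ is.*

*Proof.* Let $j$ be the inclusion of an open stratum and $i$ that of its complement. Apply Lemma 1 to
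$$i_*i^!M\to M\to j_*j^*M\to i_*i^!M[1].\tag{2}$$
There are no nonzero maps from the first term to the third, since $j^*i_*=0$. Both $i_*$ and $j_*$ are fully faithful. So the third term is Wedderburn by hypothesis, and the first by induction on the number of strata. ∎

*Proof of Theorem A.* The category $\mathcal D(Y)$ is generated by the objects
$$\pi_*\iota_{\sigma*}\mathbf 1(n)=\iota_{\varphi*}G,\qquad G=p_*q_*\mathbf 1(n).$$
By (H), $G\in\langle p_*\mathbf 1(m):m\in\mathbb Z\rangle\subset\mathcal K(Y_\varphi)$. By base change, $\iota_\psi^!\iota_{\varphi*}G$ is $G$ if $\psi=\varphi$, and is zero otherwise. Hence $\iota_\psi^!\mathcal D(Y)\subset\mathcal K(Y_\psi)$ for every $\psi$. Now apply Lemma 3. ∎

This proves [W, Main Theorem 5.4] in full.

## 3. Proof of Theorem B

We recall the properties of the motivic weight structure [H]. The functors $f^*,f_!$ preserve weights $\le0$, and $f_*,f^!$ preserve weights $\ge0$. The operation $(n)[2n]$ preserves weights. The unit of a nilregular scheme has weight zero. There are no nonzero maps from weights $\le 0$ to weights $\ge1$.

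It follows that **restriction to an open subscheme is full on Chow motives**. Indeed, for Chow motives $M,M'$, triangle (2) for $M'$ gives an exact sequence
$$\operatorname{Hom}(M,M')\to\operatorname{Hom}(j^*M,j^*M')\to\operatorname{Hom}(i^*M,i^!M'[1])=0.$$

*Construction.* Put $I=I(E)$. Apply (1) to triangle (2) for $E$, and to the other localization triangle
$$j_!j^*E\to E\to i_*i^*E\to j_!j^*E[1].\tag{3}$$
This shows that the kernels of $I\to\operatorname{End}i^!E$ and $I\to\operatorname{End}i^*E$ have square zero. Hence $I$ is Wedderburn.

Choose a nilpotent ideal $J\subset I$ of minimal codimension. Then $I/J$ is finite-dimensional and semisimple, so it has an identity element. Idempotents lift modulo nilpotent ideals, so this element lifts to an idempotent $\varepsilon\in I$. The motive $E_0=(1-\varepsilon)E$ extends $j^*E$, and
$$I(E_0)=(1-\varepsilon)I(1-\varepsilon)\subset J.$$
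Thus $\operatorname{End}E_0\to\operatorname{End}j^*E$ is surjective with nilpotent kernel. Lift the projector defining $N$ to an idempotent endomorphism of $E_0$, and let $M=j_{!*}N$ be its image.

*Properties.* The ideal $I(M)\subset I(E_0)$ is nilpotent. This gives (a)(2), and also (d) by lifting idempotents. A direct factor supported on $Z$ defines an idempotent in $I(M)$, which must vanish. This gives (a)(1).

Let $M'$ be another Chow motive extending $N$. By fullness, $\mathrm{id}_N$ extends to maps $s:M\to M'$ and $t:M'\to M$. The composite $ts\in1+I(M)$ is invertible, so $M'\cong M\oplus M''$ with $j^*M''=0$. Then $M''=i_*C$, where $C=i^*M''=i^!M''$ has weight zero. This proves (c). If $M'$ satisfies either condition in (a), then $C=0$, which proves (b). ∎

## 4. Proof of Theorem C(i)

For a point $y$, let $\bar y$ be the spectrum of an algebraic closure of its residue field. We use two general properties of $DM$ [CD, §§4.3 and 14.3].

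- *Continuity.* Constructible motives on a noetherian finite-dimensional limit of schemes with affine transition maps form the colimit of the categories of constructible motives.
- *Galois descent.* For a finite étale Galois cover $g$ with group $\Gamma$, we have $\operatorname{Hom}(M,M')=\operatorname{Hom}(g^*M,g^*M')^\Gamma$.

**Proposition 4.** *Let $Z$ be of finite type over a field of characteristic zero, and let $M\in DM(Z)$. If $M_{\bar y}\in\mathcal K(\bar y)$ for every $y\in Z$, then $M$ is Wedderburn.*

*Proof.* By noetherian induction and Lemma 1 applied to (3), it suffices to show that $M$ is Wedderburn on some nonempty open subscheme. We may assume $Z$ reduced. Let $y$ be a generic point. Then $\bar y$ is a limit of finite étale Galois covers $g:V'\to V$ of regular affine neighbourhoods of $y$.

The condition $M_{\bar y}\in\mathcal K(\bar y)$ is witnessed by finitely many smooth proper varieties, projectors, vanishing exterior and symmetric powers, triangles and retractions. By continuity these descend to some $V'$. So $g^*(M|_V)$ lies in $\mathcal K(V')$ and is Wedderburn. By Galois descent, $\operatorname{End}(M|_V)$ is a subalgebra of its endomorphism algebra. ∎

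We need the following description of toroidal compactifications, due to Pink [P, 3.12–3.22, 6.3, 6.24, 7.3, 7.11, 9.21, 11.10, 12.4]. For the identification of the strata at neat level under our hypothesis on the centre, see [W0, Proposition 1.6].

> The Kuga variety $X^\circ$ has a smooth projective toroidal compactification $X$ over the reflex field, and $\pi$ extends to $f:X\to Y$. On each stratum of $X$, the map $f$ factors as $X_\sigma\to B_\sigma\to U_\sigma\to Y$. The first map is a torsor under a torus, the second is a torsor under an abelian scheme, and the third is quasi-finite.

Put $E=f_*\mathbf 1_X$, a Chow motive. Since $X^\circ$ is dense in $X$ and proper over $U$, we have $f^{-1}(U)=X^\circ$. So $N$ is a direct factor of $j^*E$.

Let $\mathcal A(\bar y)$ be the thick subcategory generated by the Tate twists of motives of abelian varieties. These motives are finite-dimensional [K], so $\mathcal A(\bar y)\subset\mathcal K(\bar y)$. We claim that
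$$E_{\bar y}\in\mathcal A(\bar y)\quad\text{for all }y\in Y,\tag{4}$$
already with rational coefficients.

By proper base change, $E_{\bar y}=(f_{\bar y})_!\mathbf 1$. By localization and the description above, this is an iterated extension of motives $p_!q_!\mathbf 1$. Here $p$ is the structure map of an abelian variety over $\bar y$, and $q$ is a torsor under a split torus, hence a tower of $\mathbb G_m$-torsors. A $\mathbb G_m$-torsor $r$ is the complement of the zero section of a line bundle, which gives a triangle
$$r_!\mathbf 1\to\mathbf 1(-1)[-2]\to\mathbf 1\to r_!\mathbf 1[1].$$
Thus $r_!$ preserves Tate motives, so $q_!\mathbf 1$ is Tate. This proves (4).

By Proposition 4, $i^*E$ is Wedderburn, and Theorem B applies. ∎

## 5. Proof of Theorem C(ii)

We use the following published results, with realizations taken over a coefficient field containing $F$.

- $R$ is monoidal and commutes with $f^*,f_*,f_!,f^!$ [Ay, CD2].
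- For $f$ projective with smooth source, $R(f_*\mathbf 1)$ is geometrically a sum of shifted simple perverse sheaves [BBD, 6.2.5].
- Over a field of characteristic zero, the cohomology of motives carries a weight filtration for which all induced maps are strict. For a Chow motive, $H^m$ is pure of weight $m$ [Hu, T].
- Numerical and homological equivalence agree on abelian varieties in characteristic zero [Li].

Write $M=j_{!*}N=eE$, with $e$ idempotent. Fix $y\in Z$, and let $v:V\to Y$ be the inclusion of its closure. Let $\alpha:A\to B$ be the fibre at $y$ of the canonical map $v^!E\to v^*E$, and put $a=\alpha e$. Motives over $y$ are dualizable, so their endomorphisms have traces in $F$.

**Step 1: $\operatorname{tr}(ba)=0$ for every $b:B_{\bar y}\to A_{\bar y}$.**

Averaging the Galois conjugates of $b$ does not change the trace, so we may assume that $b$ is defined over $y$. By continuity, it is defined outside a proper closed subset $V_0$ of $V$. On $Y\setminus V_0$, which contains $U$, form the composite
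$$E\to v_*v^*E\xrightarrow{\,b\,}v_*v^!E\to E.$$
By fullness it extends to some $h\in\operatorname{End}E$. This $h$ vanishes on $U$ and induces $b\alpha$ on $A$. Now $ehe\in I(M)$ is nilpotent, hence so is $he$, and hence so is $ba$. Its trace, which can be computed on cohomology, is zero.

**Step 2: $a$ is zero on cohomology.**

Work over $\bar y$. The motives $A$ and $B$ are defined with rational coefficients. Expanding $a$ in a $\mathbb Q$-basis of $F$, we may assume that $a$ is a rational morphism with the property in Step 1.

By (4), $B$ lies in $\mathcal A(\bar y)$, and it has weights $\le0$. Since $X$ is smooth and $f$ is proper, duality gives $A\cong B^\vee(c)[2c]$ with $c=\dim V-\dim X$. So $A$ lies in $\mathcal A(\bar y)$ and has weights $\ge0$.

We use Bondarko's result [Bo, 4.3.2 and 5.2.2]:

**(Bo)** *If a thick subcategory is generated by Chow motives, the weight structure restricts to it. Its Chow motives are the direct factors of finite sums of generators.*

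This gives triangles
$$P\xrightarrow{s}A\to A_{\ge1},\qquad B_{\le-1}\to B\xrightarrow{t}Q,$$
where the subscripts indicate weights and $P,Q$ are Chow motives in $\mathcal A(\bar y)$. For every $d:Q\to P$, Step 1 gives $\operatorname{tr}(d\,tas)=\operatorname{tr}(sdt\,a)=0$. So $tas$ is numerically trivial, and by Lieberman's theorem it is zero on cohomology.

The group $H^m(A)$ has weights $\ge m$, and $H^m(B)$ has weights $\le m$. By strictness it suffices to show that $\operatorname{gr}^W_mH^m(a)=0$. The two triangles show that $\operatorname{gr}^W_mH^m(s)$ is surjective and $\operatorname{gr}^W_mH^m(t)$ is injective. The claim follows from $H^m(tas)=0$.

**Step 3: conclusion.**

Geometrically, $R(M)$ is a sum of shifted simple perverse sheaves. Suppose that one of them, $\mathcal L$, is supported on $Z$. Since $R(E)$ is constructible for a stratification defined over the reflex field, the support of $\mathcal L$ is a geometric component of some $V$ as above. Choose the geometric point over $y$ on that component.

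At this point, $R(a)$ induces on the summand $\mathcal L$ the nonzero isomorphism $v^!\mathcal L\to v^*\mathcal L$. This contradicts Step 2.

So ${}^p\!H^nR(M)$ has no nonzero subobject or quotient supported on $Z$. It is therefore isomorphic to $j_{!*}\,{}^p\!H^nR(N)$, by a unique isomorphism extending the identity on $U$ [BBD, §1.4]. Uniqueness gives functoriality. ∎

## 6. Complement: the role of (H′)

In [W], the Chow motives of $\mathcal D(Y)$ are described as the heart of an induced weight structure. Theorem A does not need this structure, but we prove that it exists, so that no part of the original statement is left to a citation.

**Proposition 5.** *Under (H′), $\mathcal D(Y)$ is generated by Chow motives. Hence the motivic weight structure restricts to it.*

*Proof.* By (Bo) and the properness of $\pi$, it suffices to show that $\mathcal T(S)$ is generated by Chow motives. We prove this together with $\mathbf 1_S\in\mathcal T(S)$, by induction on the number of strata. By base change and (2), $\mathcal T(S)$ consists of the motives whose $!$-restrictions to all strata are Tate.

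Suppose that $S=S'\cup S''$, with $S'$ and $S''$ smaller closed unions of strata. Then both assertions follow by induction, using the triangle $\mathbf 1_S\to\mathbf 1_{S'}\oplus\mathbf 1_{S''}\to\mathbf 1_{S'\cap S''}$.

Otherwise $S$ is the closure of one stratum, and $\mathbf 1_S\in\mathcal T(S)$ by (H′). Let $j$ be the inclusion of this stratum, and $i:S'\to S$ that of its complement. The motive $C=i^*j_*\mathbf 1$ is a cone of $i^!\mathbf 1_S\to\mathbf 1_{S'}$, so it lies in $\mathcal T(S')$. By induction and (Bo), there is a weight triangle $C_{\le0}\to C\to C_{\ge1}$ in $\mathcal T(S')$.

Let $G\in\mathcal T(S)$ be a fibre of the composite $j_*\mathbf 1\to i_*C\to i_*C_{\ge1}$. Then
$$j^*G\cong\mathbf 1,\qquad i^*G\cong C_{\le0},\qquad i^!G\cong C_{\ge1}[-1].$$
By (2) and (3), $G$ has weight zero. The motives $G(n)[2n]$, together with $i_*\mathcal T(S')$, generate $\mathcal T(S)$. ∎

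We also recover the general existence statement of [W, Corollary 5.7].

**Corollary 6.** *Let $U\subset Y$ be an open union of strata with complement $Z$. Assume (H′), and assume (H) only over $Z$. Then every Chow motive $N\in\mathcal D(U)$ has an extension $j_{!*}N\in\mathcal D(Y)$ with properties (a)–(d).*

*Proof.* Base change on generators gives $\mathcal D(U)=\langle j^*\mathcal D(Y)\rangle$ and $i^!\mathcal D(Y)\subset\mathcal D(Z)$. By Proposition 5 and (Bo), $N$ is a direct factor of $j^*E$ for some Chow motive $E\in\mathcal D(Y)$. By Theorem A, $i^!E$ is Wedderburn. Apply Theorem B. ∎

## References

- [AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012).
- [AK] Y. André, B. Kahn, *Nilpotence, radicaux et structures monoïdales*, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova 108 (2002).
- [Ay] J. Ayoub, *Note sur les opérations de Grothendieck et la réalisation de Betti*, J. Inst. Math. Jussieu 9 (2010).
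- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [Bo] M. Bondarko, *Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes*, J. K-Theory 6 (2010).
- [CD] D.-C. Cisinski, F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.
- [CD2] D.-C. Cisinski, F. Déglise, *Étale motives*, Compos. Math. 152 (2016).
- [CDN] M. Cavicchi, F. Déglise, J. Nagel, *Motivic decompositions of families with Tate fibers: smooth and singular cases*, arXiv:2007.11447.
- [dCM] M. de Cataldo, L. Migliorini, *The Hodge theory of algebraic maps*, Ann. Sci. ENS 38 (2005).
- [H] D. Hébert, *Structure de poids à la Bondarko sur les motifs de Beilinson*, Compos. Math. 147 (2011).
- [Hu] A. Huber, *Realization of Voevodsky's motives*, J. Algebraic Geom. 9 (2000); corrigendum, 13 (2004).
- [JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).
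- [K] S.-I. Kimura, *Chow groups are finite dimensional, in some sense*, Math. Ann. 331 (2005).
- [Li] D. Lieberman, *Numerical and homological equivalence of algebraic cycles on Hodge manifolds*, Amer. J. Math. 90 (1968).
- [P] R. Pink, *Arithmetical compactification of mixed Shimura varieties*, Bonner Math. Schriften 209.
- [T] S. Tubach, *On the Nori and Hodge realisations of Voevodsky motives*, arXiv:2309.11999.
- [V] V. Vaish, *Motivic intersection complex of certain Shimura varieties*, arXiv:1801.09243.
- [W] J. Wildeshaus, *Intermediate extension of Chow motives of Abelian type*, Adv. Math. 305 (2017), arXiv:1211.5327.
- [W0] J. Wildeshaus, *Mixed sheaves on Shimura varieties and their higher direct images in toroidal compactifications*, J. Algebraic Geom. 9 (2000).
- [W1] J. Wildeshaus, *Motivic intersection complex*, arXiv:1104.0241.
- [W2] J. Wildeshaus, *Weights and conservativity*, arXiv:1509.03532.
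- [W3] J. Wildeshaus, *Chow motives without projectivity, II*, arXiv:1705.10502.
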